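\documentclass{article}
\usepackage{geometry}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\sep}{\operatorname{sep}}
\newcommand{\Test}{\textsf{Test}}
\newcommand{\Window}{\textsf{Window}}

\title{Linear-Time Minimum-Weight Decoding of the Toric Code\\ Throughout the Ordered Phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The toric code is usually decoded by computing a \emph{minimum-weight correction} with a matching algorithm. Fowler argued that at very low error rates this problem is local, and hence solvable in linear expected time. He conjectured that locality persists up to the decoding threshold. The existing analyses need the errors to fall into well separated clusters, and stop far short of the threshold.

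\medskip

We prove locality throughout the \emph{ordered phase}, that is, whenever the expected gap between the two best logical classes grows linearly with the code distance. At every such error rate an exact minimum-weight correction can be found in linear expected time. The result covers perfect measurements, noisy measurements, and circuit-level noise. If the hypothesis fails, then with high probability a sublinear number of extra faults defeats the decoder.

\medskip

The hypothesis can be verified rigorously for error rates up to $3.6\%$ with perfect measurements and $1.12\%$ with noisy ones. The main new tool is a translation-invariant optimal solution of the dual linear program that has slack in every direction.
\end{abstract}

\section{Introduction}

A \emph{detector graph} is a weighted graph whose edges are the possible faults of a quantum memory and whose vertices are parity checks. Each edge $e$ fails independently with probability $p(e)$. The decoder does not see the set $E$ of failed edges. It sees only the \emph{syndrome} $T=\partial E$, the set of vertices with odd degree in $E$. A \emph{minimum-weight decoder}~\cite{DKLP02} returns an edge set attaining
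\[
\OPT(T)=\min\{w(J) : \partial J=T\}.
\]
For the toric code of distance $L$ the vertex set is a torus $(\Z/L\Z)^d$, with $n=L^d$ vertices. There are three standard cases.
\begin{description}
\item[Perfect Measurements.] Here $d=2$ and the graph is the square lattice, with unit weights and a common error rate $p$.
\item[Noisy Measurements.] Here $d=3$, the third coordinate being time, and the graph is the cubic lattice, again with unit weights and a common error rate $p$.
\item[Circuit-level Noise.] The graph is the cubic lattice with some diagonals added, and has degree 12. The rate $p(e)$ depends on the direction of $e$, and $w(e)$ is proportional to $\ln\frac{1-p(e)}{p(e)}$.
\end{description}
The solutions of $\partial J=T$ fall into $2^d$ homology classes, and decoding succeeds if $J$ lies in the class of $E$. Simulations~\cite{WHP03} put the threshold for success at $10.3\%$ in the first case and $2.9\%$ in the second.

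\medskip

Edmonds and Johnson~\cite{EJ73} showed that $\OPT(T)$ can be computed in polynomial time by matching. A decoder has to keep pace with the hardware, so one would like linear time. Fowler~\cite{Fowler15} argued that on random syndromes the matching problem decomposes into small local pieces, which gives linear expected time. His estimate requires an error parameter of about $10^{-5}$. He noted that the restriction appeared to be an artifact of the proof, and conjectured that ``locality should prevail at any error rate below threshold.''

Two recent papers give rigorous analyses at small error rates. Mikami and Yamasaki~\cite{MY26} bound the parallel time of the sparse blossom algorithm~\cite{HG25}. Zhao, Yuan, and Liu~\cite{ZYL26} give an exact decoder with linear expected time for every quantum LDPC code. Their bound on the error rate is below $10^{-9}$ for the toric code. Both arguments rest on the rarity of dense clusters of errors. Near the threshold there is no such small parameter. For example, at $p=10\%$ on the square lattice almost $30\%$ of the vertices lie in $T$.

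\subsection{Our results}

Fix $d\geq 2$ and a graph $G$ on $\Z^d$ that contains the unit lattice edges, and whose edges all have $\ell_\infty$-length 1. The graph, the weights $w(e)\in(0,1]$, and the rates $p(e)\in(0,1)$ are translation invariant. The detector graph $G_L$ is $G$ modulo $L\Z^d$. This includes all three cases above. Hidden constants may depend on $G,w,p$, but not on $L$.

The \emph{complementary gap} $\Gamma_L$ is the difference between the minimum weights of the second best class and the best class~\cite{GNBJ25}. We say the model is \emph{ordered} if
\[
\limsup_{L\to\infty}\ \Ex(\Gamma_L)/L>0.
\]
In the language of the random-bond Ising model, $\Gamma_L$ is the energy of a domain wall, and its linear growth is the usual signature of the ferromagnetic phase at zero temperature; see, e.g.,~\cite{PMMF26}.

To measure locality, let $\|\cdot\|$ denote $\ell_\infty$-distance, let $\oplus$ denote symmetric difference, and define
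\[
\lambda(a,b)=\OPT(T\oplus\{a\}\oplus\{b\})-\OPT(T),
\qquad
\rho(a)=\max\{\|a-b\| : \lambda(a,b)\leq 0\}.
\]
We call $\rho(a)$ the \emph{ambiguity radius} of $a$. We will see that solving the problem in any window of radius greater than $\rho(a)$ around $a$ gives exactly the edges at $a$ of the global optimum.

\begin{theorem}\label{thm:main}
If the model is ordered, then $\Ex(\rho(a)^k)=O_k(1)$ for every $k$, and a minimum-weight correction can be computed in $O(n)$ expected time. The algorithm is deterministic, does not need to know the error rates, and is exact on every syndrome.
\end{theorem}

The path counting of Dennis, Kitaev, Landahl, and Preskill~\cite{DKLP02} verifies the hypothesis in an explicit range.

\begin{corollary}\label{cor:numbers}
Exact minimum-weight decoding takes $O(n)$ expected time for $p\leq 3.6\%$ with perfect measurements, for $p\leq 1.12\%$ with noisy measurements, and for $\max_e p(e)\leq 0.2\%$ with circuit-level noise.
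\end{corollary}

Theorem~\ref{thm:main} proves Fowler's conjecture on the torus, with ``below threshold'' read as ``ordered.'' This reading has an operational meaning. For rational weights, if the model is not ordered, then with high probability $o(L)$ extra faults defeat the decoder (Appendix~\ref{app:gap}). One could instead define the threshold by exponential decay of the failure probability. We show that this implies $\Gamma_L=\Omega(L/\log L)$ with high probability, but we do not remove the logarithm. Note also that the theorem concerns the matching problem and our algorithm for it. It says nothing about the alternating trees of any particular blossom implementation.

\medskip

The difficulty is that the hypothesis concerns one global quantity, in expectation, and possibly only along a sparse sequence of tori. The conclusion concerns all smaller scales, with high probability. We have no monotonicity or correlation inequality to connect the two, so we use convexity. A linear gap leaves slack in a nearly optimal dual solution. Dual solutions can be averaged, and averaging turns this slack into an ergodic function of the noise. It follows that, with probability tending to 1, a large box has a local solution in which all long paths are expensive. Such solutions agree wherever they overlap, which lets us amplify the probability from one scale to the next.

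\subsection{Related Results}

In the worst case, the two-dimensional toric code can be decoded exactly in $O(n^{3/2}\log n)$ time~\cite{Bazzi26}. Sparse blossom~\cite{HG25} and fusion blossom~\cite{WZ23} are exact, and are observed to run in nearly linear time at practical error rates. The union-find decoder~\cite{DN21} takes almost linear time in the worst case, but does not minimize the weight.

Decoding in windows with a free boundary is a standard technique~\cite{DKLP02,DGG26}. The outline of our algorithm is to guess locally, verify locally, and look further only where verification fails. The same outline is used by Zhao, Yuan, and Liu~\cite{ZYL26}, whose result applies to far more codes than ours. Their test requires every large connected set to be sparse in the correction, and takes time exponential in its scale. Ours examines only paths and takes polynomial time.

Several other ingredients are borrowed. The connection between shortest paths and cut packings for $T$-joins was developed by Seb\H{o}~\cite{Sebo90}. Translation-invariant limits of ground states go back to Aizenman and Wehr~\cite{AW90}. The recursion in Section~\ref{sect:scales}, in which a failure at one scale needs two independent failures at the scale below, follows a pattern used by G\'acs~\cite{Gacs86} and, for decoders, by Bravyi and Haah~\cite{BH13}.

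\subsection{Organization}

Section~\ref{sect:prelim} reviews joins and cuts. Section~\ref{sect:algorithm} presents the algorithm and bounds its running time in terms of the ambiguity radii. Section~\ref{sect:dual} shows that in an ordered model most large boxes are \emph{stiff}. Section~\ref{sect:scales} amplifies this statement and proves Theorem~\ref{thm:main} and Corollary~\ref{cor:numbers}. Section~\ref{sect:conclusion} lists some open problems. Appendix~\ref{app:gap} relates the gap to the failure probability.

\section{Preliminaries}\label{sect:prelim}

The \emph{box} $B(x,r)$ is the set of vertices within distance $r$ of $x$, or the subgraph they induce. Its \emph{interior} consists of the vertices at distance less than $r$. Paths and cycles are simple. We often use the fact that any edge set $F$ decomposes into edge-disjoint cycles and paths, with the ends of the paths in $\partial F$.

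A \emph{$T$-join} is an edge set $K$ with $\partial K=T$. If $\partial F=\emptyset$ in $G_L$, the \emph{class} of $F$ is the vector in $\Z_2^d$ whose $j$th entry is the parity of the number of edges of $F$ joining $x_j=L-1$ to $x_j=0$. Two $T$-joins are in the same class if their symmetric difference has class 0. The \emph{cost} of $F$ relative to $K$ is
\[
c_K(F)=w(K\oplus F)-w(K)=w(F\setminus K)-w(F\cap K).
\]
Observe that
\begin{equation}\label{eqn:antisym}
c_K(F)=-c_{K'}(F)\qquad\text{whenever } F\subseteq K\oplus K'.
\end{equation}

We break ties by adding $\xi 2^{-i}$ to the weight of the $i$th edge, where $\xi>0$ is infinitesimal. Inside a subgraph, $i$ may be replaced by its rank. The words \emph{lightest} and \emph{negative} always refer to the perturbed weights, while numerical inequalities refer to the original ones. Thus a negative set has cost at most 0, and a nonempty $F$ as in (\ref{eqn:antisym}) is negative for exactly one of $K,K'$. In $G_L$, the letter $J$ denotes the unique lightest $T$-join. Arithmetic on weights takes unit time.

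\begin{lemma}\label{lem:basic}
Let $K$ be an edge set in a finite connected graph $H$.
\begin{enumerate}
\item $K$ is the lightest $\partial K$-join if and only if it has no negative cycle.
\item If $K$ is a minimum-weight $\partial K$-join, then the minimum cost of an $a$--$b$ path is $\OPT(\partial K\oplus\{a,b\})-\OPT(\partial K)$. If $H$ is a box in $G$, this is at least $-\|a-b\|_1$.
\item Every negative cycle can be traversed from some starting vertex so that all its nonempty prefixes are negative.
\end{enumerate}
\end{lemma}

\begin{proof}
The difference between $K$ and another $\partial K$-join is a union of cycles, which gives (1). The difference between $K$ and a $(\partial K\oplus\{a,b\})$-join is an $a$--$b$ path together with cycles, which gives the identity in (2). Adding a monotone lattice path from $a$ to $b$ to such a join yields a $\partial K$-join, which gives the inequality. Claim (3) is the classical cycle lemma: start at the vertex where the partial sum is largest.
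\end{proof}

Let $\delta(S)$ be the set of edges leaving $S$. It is a \emph{$T$-cut} if $|S\cap T|$ is odd, in which case it meets every $T$-join in an odd number of edges. A \emph{packing} assigns values $y_S\geq 0$ to the $T$-cuts so that every edge has \emph{load} $y(e)=\sum_{S:e\in\delta(S)}y_S$ at most $w(e)$.

\begin{theorem}[{Edmonds and Johnson~\cite{EJ73}; see~\cite[Chapter 29]{Schrijver03}}]\label{thm:EJ}
In a finite connected graph with nonnegative weights and $|T|$ even, $\OPT(T)$ equals the maximum of $\sum_S y_S$ over all packings. If the weights are integers, some optimal packing is half-integral. A minimum-weight $T$-join can be found in strongly polynomial time.
\end{theorem}

Every $T$-cut contains a $T$-cut with both sides connected, so packings may be restricted to such cuts.

\section{The Window Algorithm}\label{sect:algorithm}

This section is deterministic, and $T$ is an arbitrary syndrome in $G_L$. Define $\Window(u,r)$ to be the lightest edge set in $B(u,r)$ whose odd-degree vertices agree with $T$ on the interior of $B(u,r)$. It can be found in time polynomial in $r$ by contracting the vertices at distance $r$ and applying Theorem~\ref{thm:EJ}.

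Let one endpoint of each edge be its \emph{owner}. The algorithm maintains a radius $r(x)$ for every vertex $x$, and we write $B_x=B(x,r(x))$. Let $g(u)=\max\{r(x) : u\in B_x\}$. The current candidate $K$ contains an edge $e$ with owner $u$ if and only if $e\in\Window(u,g(u))$. The procedure $\Test(x)$ checks three conditions:
\begin{enumerate}
\item[(a)] $x\in\partial K$ if and only if $x\in T$.
\item[(b)] $B_x$ contains no cycle that is negative for $K$.
\item[(c)] $B_x$ contains no path from $x$ to a vertex at distance $r(x)$ that is negative for $K$.
\end{enumerate}
As in Lemma~\ref{lem:basic}(1,2), conditions (b) and (c) reduce to computing lightest joins in $B_x$. Hence $\Test(x)$ takes time polynomial in $r(x)$. The algorithm is as follows.
\begin{itemize}
\item Set every radius to 1, compute $K$, and put all vertices in a queue.
\item While the queue is nonempty, remove a vertex $x$ and run $\Test(x)$. If the test fails,
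\begin{itemize}
\item double $r(x)$, and update $g(u)$ and the edges owned by $u$ for all $u\in B_x$;
\item put in the queue every $v$ such that $B_v$ meets $B_x$, including $x$ itself.
\end{itemize}
\item Return $K$.
\end{itemize}
To find the vertices $v$, each vertex keeps a list of the boxes that contain it.

\subsection{Witnesses for Failed Tests}

\begin{lemma}\label{lem:window}
If $\Window(u,r)$ and $J$ differ on an edge at $u$, then $\rho(u)\geq r$.
\end{lemma}

\begin{proof}
Let $W=\Window(u,r)$. Inside $B(u,r)$, the set $W\oplus J$ decomposes into cycles and paths whose ends are at distance $r$ from $u$. For each piece $P$, the set $W\oplus P$ is feasible for the window problem, so $P$ is not negative for $W$. It is therefore negative for $J$, and cannot be a cycle. The piece containing the given edge is thus a negative path through $u$. One of its two halves at $u$ is negative, so $\lambda(u,b)\leq 0$ for some $b$ at distance $r$.
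\end{proof}

\begin{lemma}\label{lem:witness}
If $\Test(x)$ fails when $r(x)=r$, then some $u\in B(x,r)$ has $\rho(u)\geq r$.
\end{lemma}

\begin{proof}
Suppose $K$ and $J$ differ on an edge of $B_x$. Its owner $u$ has $g(u)\geq r$, and Lemma~\ref{lem:window} gives $\rho(u)\geq r$. Otherwise $K=J$ on $B_x$. Then (a) and (b) hold, so (c) fails and $\rho(x)\geq r$.
\end{proof}

\subsection{Correctness and Running Time}

\begin{theorem}\label{thm:algorithm}
There is a constant $C=C(d)$ such that, on every syndrome, the algorithm returns $J$ in time $O\big(\sum_u(1+\rho(u))^C\big)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:witness} no radius exceeds $L$, so the algorithm halts. A vertex $v$ is queued whenever an edge of $B_v$ changes, so at the end every test passes. By (a), $K$ is a $T$-join. Suppose it has a negative cycle, and let $x$ be the starting vertex from Lemma~\ref{lem:basic}(3). If the cycle stays in $B_x$ it violates (b). Otherwise one of its prefixes violates (c). Hence $K=J$.

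Now let $r(x)$ denote the final radii. Apart from initialization, all work can be assigned to ordered pairs $(x,v)$ whose final boxes meet. Such a pair accounts for at most $\log_2 r(x)$ rounds of updating $B_x$, finding $v$, and testing $v$. Its total cost is polynomial in $\max\{r(x),r(v)\}$. Charge this to the member with the larger radius $r$. The other member lies within distance $2r$, so the running time is $O(\sum_x r(x)^k)$ for a constant $k$.

If $r(x)>1$, then the last failed test at $x$ gives a vertex $u$ with $\|x-u\|\leq r(x)/2\leq\rho(u)$. Therefore
\[
\sum_x r(x)^k\leq n+\sum_u(2\rho(u)+1)^d(2\rho(u))^k. \qedhere
\]
\end{proof}

\section{Stiff Boxes in the Ordered Phase}\label{sect:dual}

Call a box $B$ \emph{$(R,\tau)$-stiff} if it contains an edge set $K$ such that
\begin{enumerate}
\item[(i)] $\partial K$ agrees with $T$ on the interior of $B$,
\item[(ii)] $K$ has no negative cycle in $B$, and
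\item[(iii)] every path $Q$ in $B$ whose ends are at distance $R$ has $c_K(Q)\geq\tau R$.
\end{enumerate}
We call $K$ a \emph{stiff solution}. Stiffness depends only on the errors inside $B$, and passes to sub-boxes. By Lemma~\ref{lem:basic}(2), all minimum-weight $\partial K$-joins satisfy (iii) if one does. Thus stiffness does not depend on the tie-breaking rule, and its probability is translation invariant. In the infinite graph $G$, define
\[
\epsilon(R,\tau)=\Pr\big(B(0,3R)\text{ is not $(R,\tau)$-stiff}\big).
\]
The goal of this section is the following lemma.

\begin{lemma}\label{lem:start}
If the model is ordered, there is a $\tau\in(0,1]$ such that $\epsilon(R,\tau)\to 0$ as $R\to\infty$.
\end{lemma}

\subsection{Slack Duals}

A \emph{slack dual} for $T\subseteq\Z^d$ is a pair $(y,\phi)$. Here $y$ assigns nonnegative values to finite connected sets $S$ with $|S\cap T|$ odd, $\phi:\Z^d\to\R$ has $\phi(0)=0$, and
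\begin{equation}\label{eqn:slack}
y(e)+|\phi(u)-\phi(v)|\leq w(e)\qquad\text{for every edge } e=uv.
\end{equation}
It is \emph{tight} for a $T$-join $J$ if $y(e)=w(e)$ for all $e\in J$, and $|J\cap\delta(S)|=1$ whenever $y_S>0$. Let $\sep(a,b)$ be the sum of $y_S$ over the sets that contain exactly one of $a,b$. This is a pseudometric, and $\sep(a,b)\leq\|a-b\|_1$.

\begin{lemma}\label{lem:pathcost}
If $(y,\phi)$ is tight for $J$, then every cycle $Q$ has $c_J(Q)\geq 0$, and every $a$--$b$ path $Q$ has
\[
c_J(Q)\geq|\phi(b)-\phi(a)|-\sep(a,b).
\]
\end{lemma}

\begin{proof}
Tightness and (\ref{eqn:slack}) force $\phi(u)=\phi(v)$ on every edge $uv\in J$. Therefore
\[
c_J(Q)\geq\sum_{uv\in Q}|\phi(u)-\phi(v)|+\sum_S y_S\big(|\delta(S)\cap Q\setminus J|-|\delta(S)\cap Q\cap J|\big).
\]
When $y_S>0$, at most one edge of $\delta(S)\cap Q$ is in $J$. So the coefficient of $y_S$ is at least $-1$, and it is nonnegative if $Q$ crosses $\delta(S)$ an even number of times.
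\end{proof}

Translations act on $\phi$ through its increments. If the law of $\phi$ is translation invariant, then $\Ex\,\phi(x)=v\cdot x$ for a vector $v$ with $\|v\|\leq 1$, which we call the \emph{slope}. An integer vector is \emph{primitive} if its entries have greatest common divisor 1.

\begin{lemma}\label{lem:limit}
Suppose $\Ex(\Gamma_L)\geq\gamma L$ for infinitely many $L$, where $0<\gamma\leq 1$. For every primitive $z\in\Z^d$ there is a translation-invariant random tuple $(E,J,y,\phi)$ on $G$ such that $E$ has the law of the noise, $\partial J=\partial E$, the pair $(y,\phi)$ is a slack dual tight for $J$, and its slope $v$ satisfies $v\cdot z\geq\gamma/4$.
\end{lemma}

\begin{proof}
We find a cube in the torus that is expensive to cross in direction $z$, construct a dual solution there, and pass to a limit. Constants in this proof may depend on $z$ and $\gamma$.

\medskip
\emph{Choosing a cube.} Since $z$ is primitive, $\{tz : 0\leq t\leq 1\}$ is a simple closed curve in $\R^d/\Z^d$. Split it into $k$ equal segments. For a large enough constant $k>2\|z\|$, the open cubes of side $\|z\|/k$ centered at their midpoints are disjoint. Let $\eta=\gamma/(8\|z\|_1)$. Shrink each cube by a factor $1-\eta$ and each segment by a factor $1-2\eta$ about its midpoint, then scale by $L$ and round. We obtain disjoint cubes $H_1,\ldots,H_k$ in $G_L$. Each $H_i$ contains vertices $a_i$ and $b_i=a_i+Nz$ at distance $\Omega(L)$ from its boundary, where $N=\lfloor(1-2\eta)L/k\rfloor$.

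Let $\lambda_i$ be the minimum cost, relative to $J$, of an $a_i$--$b_i$ path in $H_i$. Take these paths and add, modulo 2, lattice paths from each $b_i$ to $a_{i+1}$ (cyclically) that follow the curve. The added paths have total weight at most $2\eta\|z\|_1L+O(1)$, and the resulting set has class $z\bmod 2\neq 0$. Hence
\[
\Gamma_L\leq\sum_i\lambda_i+\gamma L/4+O(1).
\]
For large $L$ in our sequence, some $i$ therefore has $\Ex(\lambda_i)\geq\gamma L/(2k)$. Fix this $i$ and drop it from the notation.

\medskip
\emph{A dual solution in the cube.} Let $J_H$ be the restriction of $J$ to $H$, and let $T_H=\partial J_H$. Then $J_H$ is a minimum-weight $T_H$-join in $H$. By Lemma~\ref{lem:basic}(2) and Theorem~\ref{thm:EJ}, there is a packing of $(T_H\oplus\{a,b\})$-cuts of $H$, each with connected sides, of value $w(J_H)+\lambda$.

Let $\sigma$ be the total value of the cuts that separate $a$ from $b$. Define $\phi(u)$ to be the total value of those among them that separate $u$ from $a$. The remaining cuts are $T_H$-cuts, and form a packing $y$. By construction (\ref{eqn:slack}) holds in $H$. The value of $y$ is $w(J_H)+\lambda-\sigma$, which cannot exceed $w(J_H)$, so
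\begin{equation}\label{eqn:rise}
\phi(b)-\phi(a)=\sigma\geq\lambda.
\end{equation}
Moreover $\sigma\leq\|a-b\|_1$ and $\lambda\geq-\|a-b\|_1$, so
\[
\sum_{e\in J_H}(w(e)-y(e))+\sum_S y_S(|J_H\cap\delta(S)|-1)=\sigma-\lambda=O(L).
\]
Discard from $y$ the cuts with three or more edges of $J_H$. Since $j\leq\frac32(j-1)$ for $j\geq 3$, the first sum remains $O(L)$.

Represent each remaining cut by its smaller side $S$. The edge-isoperimetric inequality for a cube~\cite{BL91} gives $|\delta(S)|=\Omega(|S|^{1-1/d})=\Omega(\sqrt{|S|})$. Since $\sum_S y_S|\delta(S)|=O(L^d)$, the sets with $|S|>M$ have total value $O(L^d/\sqrt M)$. Each of their cuts has one edge of $J_H$. Writing $y^M(e)$ for the load due to sets with $|S|\leq M$, we conclude that
\begin{equation}\label{eqn:tight}
\sum_{e\in J_H}(w(e)-y^M(e))=O(L+L^d/\sqrt M).
\end{equation}

\medskip
\emph{Passing to a limit.} Independently of the noise, choose a root $o=a+jz+u$, with $j$ uniform in $\{0,\ldots,N-1\}$ and $u$ uniform in $B(0,\theta L)$. Take the constant $\theta>0$ so small that $2d\theta\leq\gamma/(4k)$ and $o$ is always at distance $\Omega(L)$ from the boundary of $H$. Summing over $j$ telescopes, so by (\ref{eqn:slack}) and (\ref{eqn:rise}),
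\[
\Ex\big(\phi(o+z)-\phi(o)\big)=\frac{\Ex\big(\phi(b+u)-\phi(a+u)\big)}{N}\geq\frac{\Ex(\lambda)-2d\theta L}{N}\geq\frac{\gamma}{4}.
\]
Translate $o$ to the origin. The configuration is described by countably many bounded coordinates: the indicators of $E$ and $J$, the values $y_S$ for finite connected $S$, and the increments of $\phi$. Take a weak limit along a subsequence of $L$.

The limit is translation invariant, because a unit shift changes the law of $o$ by $O(1/L)$ in total variation. The set $E$ has the law of the noise, because $o$ is independent of it. The conditions $\partial J=\partial E$, (\ref{eqn:slack}), and ``$y_S=0$ or $|J\cap\delta(S)|=1$'' are intersections of closed conditions on finitely many coordinates, so they hold in the limit. The bound on the slope also passes to the limit. Finally, $o$ takes each value with probability $O(L^{-d})$, and $y^M(e)$ is a finite sum. So (\ref{eqn:tight}) implies that in the limit, for each edge $e$,
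\[
\Ex\big(\mathbf{1}[e\in J]\,(w(e)-y^M(e))\big)=O(1/\sqrt M).
\]
Letting $M\to\infty$ shows that $y$ is tight for $J$.
\end{proof}

\subsection{Averaging over the Noise}

Lemma~\ref{lem:limit} may produce a different join for each direction, and its potential $\phi$ may be flat with probability close to 1. Taking conditional expectations deals with both problems.

\begin{proof}[Proof of Lemma~\ref{lem:start}]
Let $v_z$ be the slope given by Lemma~\ref{lem:limit}. These vectors span $\R^d$. Otherwise they would all be orthogonal to some line through the origin. By Dirichlet's approximation theorem there are primitive vectors $z$ arbitrarily close to that line, and since $\|v_z\|\leq 1$ this contradicts $v_z\cdot z\geq\gamma/4$. Choose tuples $(E,J_i,y_i,\phi_i)$, $1\leq i\leq d$, with linearly independent slopes $v_i$. Choose $\tau\in(0,1]$ such that
\begin{equation}\label{eqn:span}
\max_i|v_i\cdot x|\geq 2\tau\|x\|\qquad\text{for all }x\in\R^d.
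\end{equation}
Let $(\bar y_i,\bar\phi_i)$ be the conditional expectation of $(y_i,\phi_i)$ given $E$. The set $T$ is determined by $E$ and (\ref{eqn:slack}) is convex, so this is again a slack dual with slope $v_i$. It is now a function of $E$ that commutes with translations.

\medskip
We claim that all $d$ of these duals are tight for $J_1$. Write $\min$ for the lexicographically first vertex of an edge or finite set. For a $T$-join $J$ and a slack dual with jointly translation-invariant law, define the densities
\[
\kappa(J)=\Ex\sum_{e\in J,\ \min e=0}w(e),\qquad\kappa(y)=\Ex\sum_{S:\,\min S=0}y_S.
\]
Then
\begin{equation}\label{eqn:density}
\kappa(J)\ \geq\ \Ex\sum_{e\in J,\ \min e=0}y(e)\ =\ \Ex\sum_{S:\,\min S=0}y_S|J\cap\delta(S)|\ \geq\ \kappa(y).
\end{equation}
The middle identity holds because both sides count each translation class of pairs $(e,S)$ once. Equality holds throughout if and only if $y$ is almost surely tight for $J$. In particular $\kappa(\bar y_i)=\kappa(y_i)=\kappa(J_i)$. Since $\bar y_i$ is a function of $E$, we may apply (\ref{eqn:density}) to $J_j$ and $\bar y_i$, which gives $\kappa(J_j)\geq\kappa(J_i)$ for all $i,j$. So all these densities are equal, and the claim follows.

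\medskip
Next, let $\sep_i$ be the pseudometric of $\bar y_i$, and define
\[
F_i(a,b)=|\bar\phi_i(b)-\bar\phi_i(a)-v_i\cdot(b-a)|+\sep_i(a,b).
\]
We show that $\Ex\,F_i(0,x)=o(\|x\|)$. The increments of $\bar\phi_i$ are bounded functions of the noise, which is ergodic under each coordinate shift. Applying the mean ergodic theorem along the $d$ axis-parallel segments leading from $0$ to $x$ handles the first term. For the second, a connected set with at most $M$ vertices that contains $0$ is exited by a fixed straight path of $M$ edges from $0$. Such sets therefore have total value at most $M$, and the same holds at $x$. Every larger set separating $0$ from $x$ is crossed by a fixed lattice path between them. Hence
\[
\Ex\,\sep_i(0,x)\leq 2M+\|x\|_1\max_e\Ex\big(\bar y_i(e)-\bar y_i^M(e)\big),
\]
and the maximum tends to 0 as $M\to\infty$, by dominated convergence.

Each $F_i$ is $O(1)$-Lipschitz in both arguments. For any fixed $\alpha>0$, the box $B(0,3R)$ has an $\alpha R$-net of bounded size. Applying Markov's inequality on the net shows that, with probability tending to 1, we have $F_i(a,b)\leq\tau R$ for all $i$ and all $a,b\in B(0,3R)$. On this event, Lemma~\ref{lem:pathcost} and (\ref{eqn:span}) show that every path in the box with ends at distance $R$ costs at least $\tau R$ relative to $J_1$. All cycles cost at least 0. So the restriction of $J_1$ to the box is a minimum-weight join satisfying (i) and (iii). The lightest join with the same odd-degree vertices is then a stiff solution.
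\end{proof}

\section{From One Scale to All Scales}\label{sect:scales}

\subsection{Gluing Stiff Solutions}

Fix $R$ and $\tau\in(0,1]$. Call a vertex $u$ \emph{good} if $B(u,2R)$ is $(R,\tau)$-stiff, and let $K_u$ be any stiff solution there. The \emph{reach} of a path is the largest distance from its first vertex to any of its vertices. The next lemma holds in $G$, and in $G_L$ when $L\geq 10R$.

\begin{lemma}\label{lem:glue}
There is an edge set $K^*$ that agrees with $K_u$ on $B(u,R)$, for every good $u$ and every choice of $K_u$. It has the following properties.
\begin{enumerate}
\item $\partial K^*$ agrees with $T$ at every good vertex.
\item No cycle whose vertices are all good is negative for $K^*$.
\item A path $Q$ of reach $h$ whose vertices are all good has $c_{K^*}(Q)\geq\tau h-(d+1)R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose stiff solutions $K_u$ and $K_{u'}$ differ on an edge of $B(u,R)\cap B(u',R)$, where possibly $u=u'$. Let $v$ be an endpoint of this edge. The box $B(v,R)$ lies in both $B(u,2R)$ and $B(u',2R)$. Inside it, $K_u\oplus K_{u'}$ decomposes into cycles and paths with ends at distance $R$ from $v$. A cycle would be negative for one of the two solutions. So the difference contains a path from $v$ to distance $R$. By (iii) this path has positive cost for both solutions, contradicting (\ref{eqn:antisym}). Thus $K^*$ exists, and (1) is immediate.

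For (2), start a negative cycle at the vertex $u$ given by Lemma~\ref{lem:basic}(3). It cannot get to distance $R$ from $u$, by (iii), and it cannot stay in $B(u,R)$, by (ii).

For (3), cut $Q$ each time it first gets to distance $R$ from the previous cut point, beginning at its first vertex. A piece starting at $u$ lies in $B(u,R)$. If there are $k$ complete pieces then $h<(k+1)R$. Each complete piece costs at least $\tau R$, and the remainder costs at least $-dR$ by Lemma~\ref{lem:basic}(2).
\end{proof}

\subsection{Repairing One Island}

We now show that a single small island of vertices that are not good can be repaired. There is a parity obstruction, since the glued solution around the island might not extend inside it. This obstruction is visible on every shell around the island, so it too requires two independent unlikely events.

\begin{lemma}\label{lem:step}
For $\tau\in(0,1]$ and any integer $m\geq 140d^2/\tau^2$,
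\[
\epsilon\Big(mR,\ \tau-\frac{70d^2}{\tau m}\Big)\leq(9m)^{2d}\,\epsilon(R,\tau)^2.
\]
\end{lemma}

\begin{proof}
Write $\epsilon=\epsilon(R,\tau)$, $A=B(0,3mR)$, and $A^+=B(0,4mR)$. Say that a grid point $o\in R\Z^d$ \emph{fails} if $B(o,3R)$ is not $(R,\tau)$-stiff. If $o$ does not fail, then all of $B(o,R)$ is good. There are at most $(9m)^d$ grid points in $A^+$. The probability that two of them at distance more than $6R$ both fail is at most $\frac12(9m)^{2d}\epsilon^2$, since their boxes are disjoint.

Say that the \emph{shell} $(o,s)$ is \emph{odd} if all vertices at distance $s+1$ from $o$ are good, and $K^*\oplus E$ has an odd number of edges in $\delta(B(o,s))$. This event depends only on the errors at distance between $s+1-2R$ and $s+1+2R$ from $o$. In particular, the shells $(o,7R)$ and $(o,12R)$ are odd independently. The set $K^*\oplus E$ has even degree at each good vertex. So if either shell is odd, then some vertex of $B(o,13R)$ is not good, which has probability at most $27^d\epsilon$. The probability that some grid point of $A^+$ has both shells odd is therefore at most $(9m)^d\,27^{2d}\epsilon^2\leq\frac12(9m)^{2d}\epsilon^2$.

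\medskip
Assume that neither of these two events occurs. We construct a stiff solution in $A$. If all vertices of $A$ are good, then $K^*$ is one, by Lemma~\ref{lem:glue}. Otherwise some grid point $o\in A$ fails, and every vertex of $A^+$ outside the \emph{island} $I=B(o,7R)$ is good. Note that $B(o,13R)\subseteq A^+$.

The vertices between the two shells of $o$ are good, so the two shells have the same parity, which must be even. Hence $|K^*\cap\delta(I)|\equiv|E\cap\delta(I)|\equiv|T\cap I|\pmod 2$. Since $I$ is connected, we can choose edges inside $I$ that give all its vertices the parity prescribed by $T$. Let $K_0$ consist of these edges together with the edges of $K^*$ in $A^+$ that are not inside $I$. Let $K$ be the lightest $\partial K_0$-join in $A^+$. It satisfies (i) and (ii).

We claim that $K=K^*$ on all edges of $A^+$ that are not inside $I'=B(o,s)$, where $s=\lfloor 22dR/\tau\rfloor$. The set $K\oplus K_0$ is a union of cycles that are negative for $K_0$. By Lemma~\ref{lem:glue}(2), each of them meets $I$. Suppose one has a vertex at distance $8R+h$ from $o$, with $h>0$. Let $P$ be its maximal subpath that contains this vertex and avoids $I$. Both ends of $P$ lie in $B(o,8R)$, and its reach is at least $h$. By Lemma~\ref{lem:glue}(3), (\ref{eqn:antisym}), and Lemma~\ref{lem:basic}(2),
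\[
\tau h-(d+1)R\leq c_{K^*}(P)=-c_K(P)\leq 16dR.
\]
Thus $8R+h\leq 8R+18dR/\tau\leq 22dR/\tau$, which proves the claim.

Finally, let $Q$ be a path in $A$ from $a$ to $b$, where $\|a-b\|=mR$. If it avoids $I'$ then $c_K(Q)\geq\tau mR-(d+1)R$. Otherwise split it at its first and last vertices $a',b'$ in $I'$. Lemma~\ref{lem:glue}(3) applies to the two outer parts, when they are nonempty, and Lemma~\ref{lem:basic}(2) applies to the middle part. Therefore
\begin{align*}
c_K(Q)&\geq\tau\big(\|a-a'\|+\|b'-b\|\big)-2(d+1)R-2ds.\\
\intertext{Since $\|a'-b'\|\leq 2s$ and $\tau\leq 1$, this is}
&\geq\tau mR-2(d+1)(s+R),\\
\intertext{and since $2(d+1)\leq 3d$ and $s+R\leq 23dR/\tau$, it is}
&\geq\Big(\tau-\frac{70d^2}{\tau m}\Big)mR.
\end{align*}
So the restriction of $K$ to $A$ is a stiff solution.
\end{proof}

\subsection{Bounding the Ambiguity Radius}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
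Take $\tau$ from Lemma~\ref{lem:start}. Define
\[
m_j=2^j\lceil 560d^2/\tau^2\rceil,\qquad R_{j+1}=m_jR_j,\qquad\tau_0=\tau,\qquad\tau_{j+1}=\tau_j-\frac{70d^2}{\tau_jm_j}.
\]
Since $\sum_j 140d^2/(\tau m_j)\leq\tau/2$, induction gives $\tau_j\geq\tau/2$. So Lemma~\ref{lem:step} applies at every step, and $\epsilon_j=\epsilon(R_j,\tau_j)$ satisfies
\[
2^{-j}\ln\epsilon_j\leq\ln\epsilon_0+d\sum_{i\geq 0}2^{-i}\ln(9m_i).
\]
The sum is finite and does not depend on $R_0$. By Lemma~\ref{lem:start} we can fix $R_0$ so that $\epsilon_j\leq\exp(-2^j)$ for all $j$.

\medskip
Now return to $G_L$, for an arbitrary $L\geq 10R_0$. Let $t$ be the largest index with $10R_t\leq L$, and note that $L<R_{t+2}$. For $j\leq t$, call a vertex \emph{$j$-good} if it is good for the parameters $(R_j,\tau_j)$, and let $K^*_j$ be the glued solution. Each vertex is $j$-good with probability at least $1-\epsilon_j$. Since $\tau_jm_j>d+1$, Lemma~\ref{lem:glue}(3) implies the following.
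\begin{equation}\label{eqn:positive}
\text{A path of $j$-good vertices with reach at least $R_{j+1}$ has positive cost for $K^*_j$.}
\end{equation}
Fix a vertex $x$ and an index $k\leq t$. Let $\mathcal{G}_k$ be the event that for every $j\in[k,t]$, all vertices of $B(x,2R_{j+2})$ are $j$-good. We claim that on this event
\begin{equation}\label{eqn:agree}
J=K^*_j\ \text{ on } B(x,R_{j+2}),\qquad\text{for all } j\in[k,t].
\end{equation}
We use downward induction. For $j=t$ every vertex of the torus is $j$-good. So $K^*_t$ is a $T$-join with no negative cycle, and equals $J$. For $j<t$, the box $B=B(x,2R_{j+2})$ lies in $B(x,R_{j+3})$. Hence $J=K^*_{j+1}$ on $B$, and all vertices of $B$ are both $j$-good and $(j+1)$-good. Inside $B$, decompose $K^*_j\oplus K^*_{j+1}$ into cycles and paths with ends at distance $2R_{j+2}$ from $x$. There are no cycles, by Lemma~\ref{lem:glue}(2). A path that enters $B(x,R_{j+2})$ has reach at least $R_{j+2}$. By (\ref{eqn:positive}) it has positive cost for both solutions, contradicting (\ref{eqn:antisym}). This proves (\ref{eqn:agree}).

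Consider any path from $x$ with reach $h\geq R_{k+1}$. There is a $j\in[k,t]$ with $R_{j+1}\leq h<R_{j+2}$. By (\ref{eqn:positive}) and (\ref{eqn:agree}), the path has positive cost for $J$. By Lemma~\ref{lem:basic}(2), the event $\mathcal{G}_k$ thus implies $\rho(x)<R_{k+1}$, and so
\[
\Pr(\rho(x)\geq R_{k+1})\leq\sum_{j\geq k}(5R_{j+2})^d\exp(-2^j).
\]
For $k>t$ the left side is zero. Since $R_j=2^{O(j^2+1)}$, every moment of $\rho(x)$ is bounded uniformly in $L$. Theorem~\ref{thm:algorithm} now gives expected running time $O(n)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:numbers}]
We follow~\cite{DKLP02}. Let $p=\max_e p(e)$, and let $\mu$ be the exponential growth rate of the number of self-avoiding walks in $G$. We have $\mu\leq 2.68$ for the square lattice and $\mu\leq 4.74$ for the cubic lattice~\cite{PT00}, and $\mu\leq 11$ for any graph of degree 12. In each of the three cases, $2\mu\sqrt{p(1-p)}<1$.

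Choose $\beta$ so that $e^{2\beta w(e)}=(1-p(e))/p(e)$ for all $e$. By Markov's inequality applied to $e^{-\beta c_E(Q)}$, a cycle $Q$ with $\ell$ edges satisfies
\[
\Pr(c_E(Q)\leq\gamma\ell)\leq\big(2e^{\beta\gamma}\sqrt{p(1-p)}\big)^\ell.
\]
There are at most $n(\mu+o(1))^\ell$ such cycles, and those of nonzero class have $\ell\geq L$. So for small $\gamma>0$, with probability tending to 1, every cycle of nonzero class has $c_E(Q)\geq\gamma L$. If $J'$ is a $T$-join outside the class of $E$, then $E\oplus J'$ contains such a cycle, and $w(J')=w(J'\oplus Q)+c_E(Q)\geq\OPT(T)+\gamma L$. Hence the model is ordered, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Conclusion}\label{sect:conclusion}

We have shown that a linear complementary gap is enough to make minimum-weight decoding local, and to bring its expected cost down to $O(n)$. The proof never uses that errors are rare.

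Three questions remain. The first is whether exponential decay of the failure probability already implies that the model is ordered; Appendix~\ref{app:gap} misses this by a logarithmic factor. The second is how the constant in the running time diverges at the threshold. Our appeal to the ergodic theorem gives no bound on $R_0$. The third is to treat codes with boundaries, in space or in time. Our argument uses translation invariance in every direction, and so does not control a boundary layer.

\begin{thebibliography}{PMMF26}\small

\bibitem[AW90]{AW90} M.~Aizenman and J.~Wehr. Rounding effects of quenched randomness on first-order phase transitions. \emph{Comm. Math. Phys.}, 130:489--528, 1990.

\bibitem[Baz26]{Bazzi26} L.~Bazzi. Improved decoding algorithms for surface codes under independent bit-flip and phase-flip errors. arXiv:2601.00972, 2026.

\bibitem[BH13]{BH13} S.~Bravyi and J.~Haah. Quantum self-correction in the 3D cubic code model. \emph{Phys. Rev. Lett.}, 111:200501, 2013.

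\bibitem[BL91]{BL91} B.~Bollob\'as and I.~Leader. Edge-isoperimetric inequalities in the grid. \emph{Combinatorica}, 11:299--314, 1991.

\bibitem[DGG26]{DGG26} H.~Dehghani, S.~Gopalakrishnan, and M.~Gullans. Error-adaptive quasi-local decoding of the toric code. arXiv:2608.27740, 2026.

\bibitem[DKLP02]{DKLP02} E.~Dennis, A.~Kitaev, A.~Landahl, and J.~Preskill. Topological quantum memory. \emph{J. Math. Phys.}, 43:4452--4505, 2002.

\bibitem[DN21]{DN21} N.~Delfosse and N.~H. Nickerson. Almost-linear time decoding algorithm for topological codes. \emph{Quantum}, 5:595, 2021.

\bibitem[EJ73]{EJ73} J.~Edmonds and E.~L. Johnson. Matching, Euler tours and the Chinese postman. \emph{Math. Programming}, 5:88--124, 1973.

\bibitem[Fow15]{Fowler15} A.~G. Fowler. Minimum weight perfect matching of fault-tolerant topological quantum error correction in average $O(1)$ parallel time. \emph{Quantum Inf. Comput.}, 15:145--158, 2015.

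\bibitem[G\'ac86]{Gacs86} P.~G\'acs. Reliable computation with cellular automata. \emph{J. Comput. Syst. Sci.}, 32:15--78, 1986.

\bibitem[GNBJ23]{GNBJ25} C.~Gidney, M.~Newman, P.~Brooks, and C.~Jones. Yoked surface codes. arXiv:2312.04522, 2023.

\bibitem[HG25]{HG25} O.~Higgott and C.~Gidney. Sparse Blossom: correcting a million errors per core second with minimum-weight matching. \emph{Quantum}, 9:1600, 2025.

\bibitem[MY26]{MY26} R.~Mikami and H.~Yamasaki. Sparse-blossom decoding in $o(1)$ time. arXiv:2609.12262, 2026.

\bibitem[PMMF26]{PMMF26} A.~Pandey, A.~Mahadevan, A.~A. Middleton, and D.~S. Fisher. Low-temperature transition of 2d random-bond Ising model and quantum infinite randomness. arXiv:2603.02308, 2026.

\bibitem[PT00]{PT00} A.~P\"onitz and P.~Tittmann. Improved upper bounds for self-avoiding walks in $\Z^d$. \emph{Electron. J. Combin.}, 7:R21, 2000.

\bibitem[Sch03]{Schrijver03} A.~Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.

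\bibitem[Seb90]{Sebo90} A.~Seb\H{o}. Undirected distances and the postman-structure of graphs. \emph{J. Combin. Theory Ser. B}, 49:10--39, 1990.

\bibitem[WHP03]{WHP03} C.~Wang, J.~Harrington, and J.~Preskill. Confinement-Higgs transition in a disordered gauge theory and the accuracy threshold for quantum memory. \emph{Ann. Physics}, 303:31--58, 2003.

\bibitem[WZ23]{WZ23} Y.~Wu and L.~Zhong. Fusion Blossom: fast MWPM decoders for QEC. arXiv:2305.08307, 2023.

\bibitem[ZYL26]{ZYL26} Y.~Zhao, Y.~Yuan, and D.~E. Liu. Minimum-weight decoding of general qLDPC codes with linear expected sequential time and logarithmic expected parallel time. arXiv:2612.37329, 2026.

\end{thebibliography}

\appendix

\section{The Gap and the Failure Probability}\label{app:gap}

In this appendix the weights are multiples of $1/q$, for a fixed integer $q$. Call an error $E$ \emph{uncorrectable} if some minimum-weight $\partial E$-join lies outside the class of $E$. Thus ties count as failures.

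\begin{lemma}\label{lem:flip}
For every $E$ there is a set $A$ of at most $2q\Gamma_L$ edges such that $E\oplus A$ is uncorrectable.
\end{lemma}

\begin{proof}
Let $J'$ be the lightest $T$-join outside the class of $E$. By Theorem~\ref{thm:EJ} there is an optimal packing $y$ whose values are multiples of $1/(2q)$. Then
\[
\Gamma_L\geq w(J')-\OPT(T)=\sum_{e\in J'}(w(e)-y(e))+\sum_S y_S(|J'\cap\delta(S)|-1).
\]
Put in $A$ every edge of $J'$ with $y(e)<w(e)$. For each $S$ with $y_S>0$, also put in $A$ all but one of the edges of $J'\cap\delta(S)$. The displayed inequality gives $|A|\leq 2q\Gamma_L$.

Let $J''=J'\setminus A$. It crosses every cut of the packing at most once, and all its edges are fully loaded. The cuts that it crosses exactly once are $\partial J''$-cuts, and their total value is $w(J'')$. So $J''$ is a minimum-weight join for $\partial J''=\partial(E\oplus A)$. Its symmetric difference with $E\oplus A$ is $J'\oplus E$, which has nonzero class.
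\end{proof}

\begin{theorem}
If the model is not ordered, then with probability tending to 1 the error can be made uncorrectable by changing $o(L)$ edges. If the error is uncorrectable with probability $e^{-\Omega(L)}$, then $\Gamma_L=\Omega(L/\log L)$ with probability tending to 1.
\end{theorem}

\begin{proof}
The first claim follows from Lemma~\ref{lem:flip} and Markov's inequality. For the second, there are $L^{O(g)}$ sets of at most $2qg$ edges, and flipping one such set changes the probability of an error by a factor of at most $e^{O(g)}$. By Lemma~\ref{lem:flip}, $\Pr(\Gamma_L\leq g)\leq L^{O(g)}e^{-\Omega(L)}$. This tends to 0 when $g$ is a small enough multiple of $L/\log L$.
\end{proof}

\end{document}
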